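\documentclass[11pt]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{definition}[subsection]{Definition}

\newcommand\define[1]{{\em #1}}
\newcommand\FF{{\mathbb F}}
\newcommand\LH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Pp{{\mathcal P}}
\newcommand\Ss{{\mathcal S}}
\newcommand\tK{{\widetilde K}}
\newcommand\tE{{\widetilde E}}
\newcommand\loc{{\mathrm{loc}}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Local Poincar\'e duality computes the string topology BV algebra}
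\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A chain-level Poincar\'e duality makes the Hochschild cohomology of the cochains of a closed oriented manifold into a Batalin--Vilkovisky algebra, which need not be the one from string topology. Poirier and Tradler found that, for the $2$-sphere modulo $2$, a duality assembled simplex by simplex does give string topology. We prove this for every local duality on every simply connected closed manifold, over any commutative ring. Conversely, a duality for which the comparison map is a ring isomorphism is homotopic to a local one. The same statements hold for arbitrary fundamental group, once Hochschild cochains are replaced by quasilocal Hochschild cochains on the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

The homology of the free loop space of a closed oriented $d$-manifold $M$ has two basic operations. One intersects families of loops and concatenates them, and the other rotates loops. They make $\LH_\bullet(LM)=H_{\bullet+d}(LM)$ into a Batalin--Vilkovisky (BV) algebra~\cite{CS}. One would like to compute this algebra from a triangulation of $M$. Let $A$ be the dg algebra of simplicial cochains, and suppose for the moment that $M$ is simply connected. Then the product is the cup product on $\HH^\bullet(A,A)$~\cite{CJ}, while rotation is Connes' operator $B$ on $\HH^\bullet(A,A^\vee)$~\cite{Jones}. To put the two operations on the same group one needs an equivalence of bimodules $A\simeq A^\vee[-d]$, called a \define{homotopy inner product}~\cite{Tradler}. Which one should be used?

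It is tempting to use any lift of Poincar\'e duality, but this fails. The cochain algebra of $S^2$ over $\FF_2$ is formal, so the pairing on cohomology provides a lift. Menichi showed that the resulting BV algebra is not isomorphic to $\LH_\bullet(LS^2;\FF_2)$~\cite{MenichiSpheres}.

There is a more geometric choice. Tradler and Zeinalian~\cite{TZ} constructed homotopy inner products that are \define{local}: they are sums of terms, each of which depends only on the restrictions of its arguments to a single closed simplex. Poirier and Tradler~\cite{PT} calculated such an inner product for $S^2$ over $\FF_2$, and found that it repairs Menichi's example. This leaves open whether local inner products give string topology for all manifolds and all coefficients.

We prove that they do, and that up to homotopy no other inner product makes the comparison map a ring isomorphism. We also remove the hypothesis on the fundamental group $\pi$. Ordinary Hochschild cohomology cannot work in that generality, since it does not distinguish a homology sphere from a sphere. Its replacement $Q$ consists of the $\pi$-invariant Hochschild cochains on the universal cover, with coefficients twisted by the group ring, whose inputs and outputs stay a bounded distance apart. Our main result, Theorem~\ref{thm.main}, is an isomorphism of BV algebras
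\[
H(Q)\cong \LH_\bullet(LM;R)
\]
for every closed connected oriented $M$, every commutative ring $R$, and every local duality. When $\pi$ is trivial, $H(Q)=\HH^\bullet(A,A)$.

Several related comparisons are known. F\'elix and Thomas~\cite{FT} gave a BV isomorphism for simply connected $M$ in characteristic zero. Over any field, Menichi~\cite{MenichiBV} defined a BV structure on $\HH^\bullet(A,A)$ from the class of the constant loops in $H_d(LM)$, and expected it to be that of string topology; this is contained in our theorem. Malm~\cite{Malm} proved a BV isomorphism for chains on the based loop space in place of $A$, and Koszul duality offers another route from his result to Menichi's expectation. Rivera and Takeda~\cite{RT} use local intersection pairings to model the loop product and coproduct on a coHochschild complex, with no condition on $\pi$. Crossed products of cochains with a finite group appear in~\cite{ABU}. What we add is the identification of the inner products of~\cite{TZ,PT}, and the model $Q$. Our comparison is on homology: we do not treat the coproduct or operations of higher genus.

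\subsection{Outline}
Section~\ref{sec.qloc} defines the dg algebra $Q$, together with a $Q$-module $W(E)$ for each space $E$ over $M\times M$. Section~\ref{sec.polygons} identifies $W(E)$ with the chains on a space of loops. Allowing $E$ to vary is what lets us prove, in Section~\ref{sec.product}, that the loop product is $Q$-linear. The main results are in Section~\ref{sec.main}. Theorem~\ref{thm.local} says that local dualities exist, are unique, and represent the constant loops, and Theorem~\ref{thm.main} deduces the BV isomorphism.

\subsection{Conventions}
We fix a commutative ring $R$, with derived $\infty$-category $D(R)$. Complexes are graded homologically, so cochains lie in negative degrees, and all signs are given by the Koszul rule. We write $C_\bullet$ for normalized chains. The totalization $\Tot V^\bullet$ of a cosimplicial complex is always the product $\prod_k V^k[-k]$. It computes the homotopy limit, and so preserves levelwise quasi-isomorphisms.

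The manifold $M$ is smooth, closed, connected and oriented, and $K$ is a triangulation of $M$ with ordered vertices, regarded as a simplicial set. Its universal cover is $\tK$, with deck group $\pi$. Shifts by $d$ are written on the right. The signs in the loop product $x\bullet y$ are normalized so that it is induced by a chain map on $C_\bullet(LM)[-d]$ and has unit $c_*[M]$, where $c:M\to LM$ is the inclusion of the constant loops.

\section{Quasilocal Hochschild cochains}\label{sec.qloc}

Let $C=C_\bullet(\tK)$, with the Alexander--Whitney coproduct. From now on $A$ denotes the dg algebra of finitely supported cochains on $\tK$. It has a basis $\tau^*$ indexed by the nondegenerate simplices. The crossed product $A\rtimes\pi$ has basis $\tau^*g$ and multiplication $(ag)(a'g')=(a\cup ga')gg'$. It is an $A$-bimodule, and $\pi$ acts on it by conjugation.

We record a Hochschild cochain of arity $k$ with values in $A\rtimes\pi$ by its matrix. This is a possibly infinite $R$-linear combination of symbols
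\begin{equation}\label{eqn.symbol}
\tau^*g\otimes\sigma_1\otimes\dots\otimes\sigma_k ,
\end{equation}
where the simplex $\sigma_i$ is to be evaluated against the $i$th argument. The following support condition is adapted from the quasilocal operations on chains of $\RR$ in~\cite{JF}.

\begin{definition}
A cochain of arity $k$ is \define{quasilocal} if there is an $r$ such that, for every symbol~\eqref{eqn.symbol} occurring in it, the union of $\tau,g^{-1}\tau,\sigma_1,\dots,\sigma_k$ has diameter at most $r$ in $\tK$. Let $Q^k$ be the complex of $\pi$-invariant quasilocal cochains of arity $k$, and put $Q=\prod_k Q^k[-k]$.
\end{definition}

The bound $r$ may depend on $k$. The group $\pi$ acts freely and cocompactly on $\tK$, so an invariant cochain is quasilocal exactly when it involves finitely many orbits of symbols. Summing over orbits therefore gives an isomorphism
\begin{equation}\label{eqn.orbits}
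\bigl((A\rtimes\pi)\otimes C^{\otimes k}\bigr)_\pi\cong Q^k .
\end{equation}
The product $(\tau^*g)(\tau'^*g')$ vanishes unless $g^{-1}\tau$ meets $\tau'$. It follows that the Hochschild differential and cup product of quasilocal cochains have finite sums as their matrix coefficients, and are again quasilocal. Thus $Q$ is a dg algebra. Its unit is the sum of $v^*$ over all vertices $v$.

Now let $(s,t):E\to K\times K$ be any map of simplicial sets, and let $\tE$ be its pullback to $\tK\times\tK$. Cap products make $C_\bullet(\tE)$ into an $A$-bimodule. The left action evaluates a cochain on the image under $t$ of a back face, and the right action evaluates it on the image under $s$ of a front face. Letting $\pi$ change the lift of $t$ extends the left action to $A\rtimes\pi$.

\begin{definition}
Let $W^k(E)=\bigl(C_\bullet(\tE)\otimes C^{\otimes k}\bigr)_\pi$, where $\pi$ acts on both lifts in $\tE$ and on every copy of $C$. The inclusions $C_\bullet(\tE)\otimes C^{\otimes k}\subseteq\Hom(A^{\otimes k},C_\bullet(\tE))$ give $W^\bullet(E)$ the Hochschild coface maps, and the counit of $C$ gives it codegeneracies. Put $W(E)=\Tot W^\bullet(E)$. When $E=K$ is mapped diagonally to $K\times K$, we write $W$ for $W(E)$.
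\end{definition}

\begin{lemma}\label{lemma.module}
The cup product makes $W(E)$ a left dg $Q$-module, naturally in $E$.
\end{lemma}

\begin{proof}
The action $(A\rtimes\pi)\otimes_A C_\bullet(\tE)\to C_\bullet(\tE)$ is a map of $A$-bimodules, so the cup product of Hochschild cochains is associative and obeys the Leibniz rule. For a simplex $e$ of $\tE$, the chain $\tau^*g\cdot e$ vanishes unless $g^{-1}\tau$ is a face of $t(e)$. Only finitely many symbols of a quasilocal cochain satisfy this condition. Hence cup product with an element of $Q^k$ preserves finite tensors. It commutes with $\pi$, and so descends to coinvariants.
\end{proof}

If $\pi$ is trivial, then $Q$ and $W$ are the ordinary Hochschild complexes of $A$ with coefficients in $A$ and $A^\vee$.

\section{Polygons}\label{sec.polygons}

A basis element of $W^k(E)$ should be pictured as a polygon with one side in $E$. Consider the $(k+1)$-fold simplicial set
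\[
Z^k(E)_{p_0,\dots,p_k}=\bigl(\tE_{p_0}\times\tK_{p_1}\times\dots\times\tK_{p_k}\bigr)/\pi .
\]
Its total normalized chain complex is $W^k(E)$, and its diagonal is $X^k(E)=(\tE\times\tK^k)/\pi$. The $X^k(E)$ form a cosimplicial space. The cofaces of $[e,y_1,\dots,y_k]$ insert $t(e)$ before $y_1$, repeat some $y_i$, or append $s(e)$; the codegeneracies forget some $y_i$.

Let $L(E)$ be the space of pairs consisting of a point $e\in|E|$ and a path in $M$ from $t(e)$ to $s(e)$. Lifting the path to the universal cover and sampling it at $k$ ordered times gives a cosimplicial map $L(E)\times\Delta^\bullet\to|X^\bullet(E)|$. It induces a map
\begin{equation}\label{eqn.sample}
C_\bullet(L(E))\longrightarrow\Tot C_\bullet(X^\bullet(E))
\end{equation}
in $D(R)$, natural in $E$.

For $E=K$ we have $L(E)=LM$. In this case write $e\in\tE$ as $(y_0,g)$, where $t(e)=y_0$ and $s(e)=gy_0$. The operation
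\[
[y_0,\dots,y_k;g]\longmapsto[y_1,\dots,y_k,gy_0;g]
\]
has trivial $(k+1)$st power, because we have divided by $\pi$. It makes $X^\bullet(K)$ and $W^\bullet(K)$ cocyclic. In particular $W$ has a Connes operator $B$, which for $\pi=1$ is the usual one.

The Alexander--Whitney map does not commute with the cyclic operators, or even with the last coface; see~\cite{Jones,Ungheretti} for this difficulty. The following argument by acyclic models avoids it, and also applies to covering spaces and subcomplexes.

\begin{lemma}\label{lemma.EZ}
There is a zigzag of levelwise quasi-isomorphisms of cosimplicial complexes between $W^\bullet(E)$ and $C_\bullet(X^\bullet(E))$. It is natural in $E$, is cocyclic for $E=K$, and induces the identity on homology in cosimplicial degree $0$. It restricts to any family of multisimplicial subsets of the $Z^k(E)$ that is closed under cofaces and codegeneracies.
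\end{lemma}

\begin{proof}
For a multisimplicial set $Z$, let $\Ss(Z)$ be its category of multisimplices. Define two diagrams on $\Ss(Z)$ by sending a multisimplex of dimensions $(p_0,\dots,p_k)$ to
\[
T=C_\bullet(\Delta^{p_0})\otimes\dots\otimes C_\bullet(\Delta^{p_k}),\qquad
T'=C_\bullet(\Delta^{p_0}\times\dots\times\Delta^{p_k}).
\]
The colimit of $T$ is the total normalized chain complex $C_\bullet(Z)$, and the colimit of $T'$ is $C_\bullet(\diag Z)$. Both diagrams have augmentations to the constant diagram $R$. Computing homotopy colimits by the bar construction, we obtain
\[
C_\bullet(Z)\longleftarrow\hocolim_{\Ss(Z)}T\longrightarrow\hocolim_{\Ss(Z)}R
\longleftarrow\hocolim_{\Ss(Z)}T'\longrightarrow C_\bullet(\diag Z).
\]
The inner arrows are quasi-isomorphisms, because the augmentations are. The outer arrows are quasi-isomorphisms when $Z$ is representable, because $\Ss(Z)$ then has a terminal object. All five terms are exact, sum-preserving functors of the multisimplicial module $R[Z]$. Resolving $R[Z]$ by sums of representables shows that the outer arrows are always quasi-isomorphisms.

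Take $Z=Z^k(E)$. Repeating, forgetting or cyclically permuting entries defines functors between the categories $\Ss(Z^k(E))$. On $T'$ they are covered by diagonals, projections and permutations. On $T$ they are covered by the Alexander--Whitney coproduct, the counit and permutations. These maps preserve the augmentations. They satisfy the cosimplicial and cocyclic identities strictly, since the coproduct is coassociative and counital, and they induce the given structures on the two colimits. The construction is natural in $E$ and for inclusions of subobjects. When $k=0$ we have $T=T'$.
\end{proof}

\begin{proposition}\label{prop.jones}
The map~\eqref{eqn.sample} and Lemma~\ref{lemma.EZ} give an equivalence
\[
J_E:C_\bullet(L(E))\longrightarrow W(E)
\]
in $D(R)$, natural in $E$. On homology, $J=J_K$ carries the rotation operator $\Delta$ to $B$.
\end{proposition}

\begin{proof}
The spaces $L(E)$ and $X^k(E)$ are pullbacks to $E$ of fixed fibrations over $M\times M$. Hence their chains, as functors of $E$, preserve weak equivalences and homotopy colimits. The same holds for the partial totalizations $\Tot_n C_\bullet(X^\bullet(E))$, since finite limits commute with colimits in $D(R)$.

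Suppose that $E$ is a point, and choose lifts $a$ of $t(E)$ and $b$ of $s(E)$. Then $X^\bullet(E)$ is the disjoint union, over $g\in\pi$, of the usual cosimplicial models $k\mapsto\tK^k$ for the space of paths from $a$ to $gb$. The fibre of $\Tot_k\to\Tot_{k-1}$ is a direct sum of copies of $\widetilde C_\bullet(\tK)^{\otimes k}[-k]$, where the tilde on $C$ denotes reduced chains. Since $\tK$ is simply connected, this fibre has no homology below degree $k$. Every $E$ is a homotopy colimit of points, so the same bound holds for all $E$. Thus the connectivity of $\Tot\to\Tot_n$ tends to infinity uniformly, and the target of~\eqref{eqn.sample} preserves homotopy colimits too.

It now suffices to check that~\eqref{eqn.sample} is an equivalence when $E$ is a point. By the same connectivity bound we may treat each $g$ separately. The assertion is then the theorem of Adams and Eilenberg--Moore~\cite{EM} that the cobar construction on the chains of a simply connected space computes the chains on its based loop space.

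Finally, for a cocyclic space $X^\bullet$, the map $C_\bullet(\Tot X^\bullet)\to\Tot C_\bullet(X^\bullet)$ carries the operator induced by the circle action to Connes' operator, on homology~\cite[\S\S3--4]{Jones}. Here $\Tot|X^\bullet(K)|$ is the quotient by $\pi$ of the space of pairs $(\gamma,g)$ with $\gamma:\RR\to|\tK|$ and $\gamma(u+1)=g\gamma(u)$. This is $LM$, and the circle acts by translating $u$. The zigzag of Lemma~\ref{lemma.EZ} is cocyclic, so it commutes with $B$.
\end{proof}

\section{Linearity of the loop product}\label{sec.product}

Lemma~\ref{lemma.module} and the isomorphism $J$ make $\LH_\bullet(LM)$ into a left module over $H(Q)$. We write this action as $f\cdot x$.

\begin{proposition}\label{prop.linear}
For $f\in H(Q)$ and $x,y\in\LH_\bullet(LM)$, we have $(f\cdot x)\bullet y=f\cdot(x\bullet y)$.
\end{proposition}

\begin{proof}
Let $\Loc(M\times M)$ be the $\infty$-category of local systems on $M\times M$ with values in $D(R)$. Sending a space over $M\times M$ to the chains on its homotopy fibres exhibits $\Loc(M\times M)$ as the $R$-linearization of the $\infty$-category of spaces over $M\times M$. That is, a colimit-preserving functor from spaces over $M\times M$ to a presentable $R$-linear $\infty$-category extends uniquely to a colimit-preserving $R$-linear functor on $\Loc(M\times M)$, and so does a natural equivalence of such functors~\cite[\S4.8]{Lurie}.

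By Lemma~\ref{lemma.module} and Proposition~\ref{prop.jones}, the functor $E\mapsto W(E)$ takes values in dg $Q$-modules and preserves weak equivalences and homotopy colimits; both properties are detected on underlying complexes. It therefore extends to an $R$-linear functor
\[
\overline W:\Loc(M\times M)\longrightarrow D(Q).
\]
Let $\delta:M\to M\times M$ be the diagonal. The space $L(E)$ is the homotopy pullback of $E$ along $\delta$. So $J_E$ extends to an equivalence in $D(R)$
\begin{equation}\label{eqn.extend}
C_\bullet(M;\delta^*\mathcal E)\simeq\overline W(\mathcal E),
\end{equation}
natural for all maps of local systems $\mathcal E$. Consequently any operation on loop homology that comes from a map of local systems on $M\times M$ is $Q$-linear.

The loop product is such an operation. Let $PM\to M\times M$ be the path fibration, which is equivalent to $\delta$, and let $\Pp$ be its local system of fibrewise chains. Regard $PM\times LM$ as a space over $M\times M$ through its first factor. It contains the subspace $PM\times_M LM$ on which the path ends at the basepoint of the loop. In the fibre over $(a,b)$, this subspace is the preimage of the point $b$ under evaluation $LM\to M$. Thus its Pontryagin--Thom collapse is defined fibrewise, using a small ball around $b$, and its normal bundle is $T_bM$. The collapse, the Thom isomorphism and concatenation give a map of local systems
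\[
m:\Pp\otimes C_\bullet(LM)[-d]\longrightarrow\Pp .
\]
Restricting to $a=b$ and taking homology over $M$ recovers the Pontryagin--Thom definition of the loop product~\cite{CJ,CK}. By~\eqref{eqn.extend}, this product is therefore induced by
\[
\overline W(m):W\otimes C_\bullet(LM)[-d]\longrightarrow W,
\]
which is a morphism of $Q$-modules.
\end{proof}

\section{Local and nonlocal dualities}\label{sec.main}

Suppose that the simplices $\sigma_0,\dots,\sigma_k$ of $K$ are faces of a common simplex. Lifting that simplex to $\tK$ gives a basis element $[\tilde\sigma_0,\dots,\tilde\sigma_k;1]$ of $W^k(K)$, independent of all choices. These elements span a cocyclic subcomplex $W^\bullet_\loc$. Put $W_\loc=\Tot W_\loc^\bullet\subseteq W$. Projection to arity $0$ is a chain map $\epsilon:W_\loc\to C_\bullet(K)$.

\begin{definition}
A \define{duality} is a cycle $\Theta\in W$ of degree $d$ such that $f\mapsto f\cup\Theta$ is a quasi-isomorphism $Q\to W[-d]$. It determines an operator $\Delta_\Theta$ on $H(Q)$ by
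\[
\Delta_\Theta(f)\cup\Theta=B(f\cup\Theta).
\]
A \define{local duality} is a cycle $\Theta\in W_\loc$ of degree $d$ such that $\epsilon(\Theta)$ is the fundamental cycle of $K$.
\end{definition}

The second name is justified by the last part of the next theorem.

\begin{theorem}\label{thm.local}
The map $\epsilon:W_\loc\to C_\bullet(K)$ is a quasi-isomorphism. In particular local dualities exist, and any two differ by a boundary in $W_\loc$. Every local duality represents $J(c_*[M])$, and is a duality.
\end{theorem}

\begin{proof}
Let $X^k_\loc=\bigcup_\sigma\sigma^{k+1}\subseteq K^{k+1}$, where $\sigma$ runs over the closed simplices of $K$. It embeds in $X^k(K)$ as above, and Lemma~\ref{lemma.EZ} identifies $W_\loc$ with $\Tot C_\bullet(X^\bullet_\loc)$. As in the calculation of quasilocal operations in~\cite{JF}, we retract onto the diagonal. Moving each coordinate along the straight line to the zeroth coordinate preserves every $\sigma^{k+1}$. So the diagonal is a levelwise weak equivalence from the constant cosimplicial space $K$ to $X^\bullet_\loc$. It induces an equivalence
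\[
j:C_\bullet(K)\longrightarrow W_\loc
\]
in $D(R)$, and $\epsilon j$ is the identity on homology. Hence $\epsilon$ is a quasi-isomorphism. The fundamental cycle is the only cycle in its homology class, so existence and uniqueness follow.

Sampling a constant loop gives a point on the diagonal of $X^k_\loc$. Thus $Jc_*$ is the composite of $j$ with the inclusion $W_\loc\subseteq W$. A local duality $\Theta$ represents $j[M]$, and so it represents $J(c_*[M])$ in $W$.

To see that $\Theta$ is a duality, filter $Q$ and $W$ by arity. Both filtrations are complete, and $-\cup\Theta$ preserves them. On the $k$th graded piece only $\epsilon(\Theta)$ contributes. In terms of~\eqref{eqn.orbits}, the induced map is obtained by applying $(-\otimes C^{\otimes k})_\pi$ to the map
\[
A\rtimes\pi\longrightarrow C_\bullet(\tK\times_K\tK)[-d]
\]
that acts on the locally finite fundamental cycle of the diagonal copy of $\tK$. On the summand indexed by $g\in\pi$, this map is cap product with the fundamental cycle of $\tK$. It is a quasi-isomorphism by Poincar\'e duality for the universal cover. Its source and target are bounded complexes of free $R[\pi]$-modules, so it is an equivariant chain homotopy equivalence, and remains a quasi-isomorphism after applying $(-\otimes C^{\otimes k})_\pi$.
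\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm.main}
Let $M$ be a closed connected oriented manifold, with any fundamental group, and let $R$ be any commutative ring. For every local duality $\Theta$, the map
\[
\psi_\Theta:\bigl(H(Q),\cup,\Delta_\Theta\bigr)\longrightarrow\bigl(\LH_\bullet(LM;R),\bullet,\Delta\bigr),
\qquad f\longmapsto J^{-1}(f\cup\Theta),
\]
is an isomorphism of BV algebras. Conversely, if $\Theta$ is a duality and $\psi_\Theta$ is a ring isomorphism, then $\Theta$ is homologous to a local duality.
\end{theorem}

\begin{proof}
For any duality $\Theta$, Proposition~\ref{prop.jones} shows that $\psi_\Theta$ is bijective and carries $\Delta_\Theta$ to $\Delta$. If $\Theta$ is local, then Theorem~\ref{thm.local} gives $\psi_\Theta(f)=f\cdot\mathbf 1$, where $\mathbf 1=c_*[M]$ is the unit of the loop product. By Proposition~\ref{prop.linear},
\[
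\psi_\Theta(f)\bullet\psi_\Theta(f')=(f\cdot\mathbf 1)\bullet(f'\cdot\mathbf 1)
=f\cdot(f'\cdot\mathbf 1)=\psi_\Theta(f\cup f').
\]
Conversely, a ring isomorphism preserves the unit. So if $\psi_\Theta$ is one, then $\Theta$ represents $J(c_*[M])$, which is the class of every local duality.
\end{proof}

To state the result in the language of~\cite{TZ,PT}, suppose that $\pi=1$. A homotopy inner product $F$ is a map of $A_\infty$-bimodules $A\to A^\vee$ of degree $d$, with components
\[
F_{p,q}:A^{\otimes p}\otimes A\otimes A^{\otimes q}\longrightarrow A^\vee .
\]
It is \define{local} if each component, viewed as a multilinear form in $p+q+2$ cochains, is a sum of forms that factor through restriction to a closed simplex. It \define{lifts Poincar\'e duality} if $F_{0,0}(1)$ is the fundamental cycle.

\begin{corollary}
Let $M$ be simply connected, and let $F$ be a local homotopy inner product over $R$ that lifts Poincar\'e duality. Then $F_*:\HH^\bullet(A,A)\to\HH^\bullet(A,A^\vee)$ is bijective, and $\bigl(\HH^\bullet(A,A),\cup,F_*^{-1}BF_*\bigr)$ is isomorphic to the string topology BV algebra $\LH_\bullet(LM;R)$.
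\end{corollary}

\begin{proof}
The image under $F$ of the unit Hochschild cochain is the cycle
\[
\Theta(a_1,\dots,a_k)=\sum_{p+q=k}\pm F_{p,q}(a_1,\dots,a_p,1,a_{p+1},\dots,a_k).
\]
The two hypotheses say that $\Theta$ is a local duality. The map $F_*$ comes from a morphism of coefficient bimodules, so it is linear over $\HH^\bullet(A,A)$. With the shift by $d$ on the right, this means that $F_*(f)=f\cup\Theta$. Now apply Theorem~\ref{thm.main}.
\end{proof}

Theorem~\ref{thm.main} also describes the nonlocal dualities. Since $H(W)$ is a free $H(Q)$-module on the local class $\Theta$, the classes of dualities are exactly the $w\cup\Theta$ with $w$ a unit of $\LH_0(LM)$. The corresponding operator is
\[
\Delta_w(x)=\Delta(xw)\,w^{-1}.
\]
Let us apply this to the example in the introduction. According to~\cite{MenichiSpheres}, $\LH_\bullet(LS^2;\FF_2)=\FF_2[a,u]/(a^2)$, with $\deg a=-2$ and $\deg u=1$, and
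\[
\Delta(u^k)=0,\qquad \Delta(au^k)=k\,(u^{k-1}+au^{k+1}).
\]
There are two units in degree $0$, namely $1$ and $w=1+au^2$, and so there are two classes of dualities. Put $v=uw$. Then $\Delta_w(v^k)=0$ and $\Delta_w(av^k)=kv^{k-1}$, which is the operator that Menichi obtained from the pairing on cohomology. Thus the calculation of Poirier and Tradler finds the local class, and Menichi's counterexample finds the only other one.

\end{document}
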